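\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\tb}{\mathtt b}
\newcommand{\td}{\mathtt d}
\newcommand{\tq}{\mathtt q}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ketbra}[2]{\lvert #1\rangle\langle #2\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ddt}{\frac{d}{dt}}

\begin{document}

\title{A short proof of the Lax pair for the\\ Kirchhoff-Pohozaev equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bambusi, Haus, Marrocco and Procesi showed that, for nonconstant curves,
the Kirchhoff-Pohozaev equation on a closed connected Riemannian manifold
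is equivalent to a Lax equation $\dot L=[B,L]$. We give a short proof,
which differentiates the quadratic form of $L$ along a vector moved by
$B$ and makes no use of the Cauchy theory of the equation. Adding a rigid
rotation, the same argument yields the Lax pair of every higher flow of
the hierarchy, without resolvents or generating functions.
\end{abstract}

\section{Introduction}

Throughout, $\cM$ is a smooth compact connected Riemannian manifold
without boundary, $\Delta\leq0$ is its Laplace-Beltrami operator, and
$\cL$ is the space of real $L^2$ functions of mean zero, with scalar
product $\ip{\cdot}{\cdot}$ and norm $\norm{\cdot}$. The
Kirchhoff-Pohozaev (KiPo) equation reads
\begin{equation}\label{KiPo}
u_{tt}-\frac{\Delta u}{\left(1-\ip{u}{\Delta u}\right)^2}=0 .
\end{equation}

Pohozaev \cite{P} singled out \eqref{KiPo} among the equations of
Kirchhoff type because it has a second order conservation law. Boiti and
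Manfrin \cite{BM} found conservation laws of all orders, and an explicit
sequence $H_k$ of commuting integrals was then obtained in \cite{CKV} and
\cite{BHMPa}. In \cite{BHMPb}, Bambusi, Haus, Marrocco and Procesi
discovered that
\begin{center}
{\it KiPo and the flows of all the $H_k$ can be written in Lax form,\\
with one and the same finite rank perturbation $L$ of $-\Delta$.}
\end{center}
Our purpose is to simplify the proof of this result. The further results
of \cite{BHMPb}, on the spectrum of $L$ and on involutivity, are neither
used nor reproved.

The only earlier proof we know is the original one, which has three
parts. First, $L$ is factored as $SL_1S$, the operator $S$ and its
coefficient are differentiated, and the products with $B$ are multiplied
out. Second, KiPo is recovered from the Lax equation by studying the
endpoints of maximal time intervals and invoking uniqueness for the
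Cauchy problem. Third, a longer computation with resolvents gives a Lax
pair for the generating function of the $H_k$, from which the single
flows are extracted by spectral truncation, Taylor expansion and a limit.

We proceed as follows. The Lax equation says that $\ip{f}{Lf}$ is
stationary whenever $\dot f=Bf$. For such an $f$ the vector $Sf$ visibly
moves parallel to $(-\Delta)^{1/2}u$, and its speed is forced by the
conservation of $\norm f$. Thus neither $\dot S$ nor any product of
operators has to be computed. The converse follows from the connectedness
of $\R$. Finally, the flow of $H_k$ is handled by the same lemma, after
subtracting a rigid rotation whose contribution is a telescoping sum.

The Lax operators, the operator $S$ and the identities of Lemma
\ref{forms} are due to \cite{BHMPb}. Formulae \eqref{transport} and
\eqref{defect} below correspond to the operator identities of Lemmas 3.1
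and 3.2 of that paper; all of these are proved here from scratch. What is
new is the way \eqref{transport} is obtained, the argument for the
converse, and the treatment of the hierarchy. The geometric picture in
Remark \ref{sphere} was suggested by Moser's Lax matrices for the Neumann
system and for geodesics on quadrics \cite{Mo}, and by the central
projection of Appell's projective dynamics, see \cite{Al}. The proofs
rely on none of these references.

\section{Main results}

\subsection{Notation and Lax pair for the KiPo equation}

Let $D:=(-\Delta)^{1/2}$, which is injective on $\cL$, and let
$H^s\subset\cL$ be the domain of $D^s$. We write $\ketbra ab$ for the
operator $f\mapsto\ip bf a$, and
\[
a\vee b:=\ketbra ab+\ketbra ba,\qquad a\wedge b:=\ketbra ab-\ketbra ba .
\]
To a pair $(u,v)$ we associate
\[
x:=Du,\quad y:=Dv,\quad A:=\frac1{1+\norm x^2},\quad
\alpha:=\frac A{1+\sqrt A},\quad w:=y-\alpha\ip xy x .
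\]
The operators of \cite{BHMPb}, where $x,y$ are called $u^{(1)},v^{(1)}$,
are
\begin{align}
L&:=D^2-\alpha\,x\vee D^2x+\alpha^2\norm{Dx}^2\,\ketbra xx
-A^{-1}\ketbra ww,\label{L}\\
B&:=\alpha\,y\wedge x .\label{B}
\end{align}
By inspection, $L-D^2$ is symmetric of rank at most $3$, $B$ is
skew-adjoint of rank at most $2$, and both are bounded operators
depending analytically on $(u,v)\in H^3\times H^2$. In particular $L$ is
self-adjoint with domain $H^2$. Lax equations are understood as
identities on this domain.

\begin{theorem}[Lax pair, {\cite[Theorem 2.1]{BHMPb}}]\label{main}
Let $u\in C^2(\R,H^3)$ and $v:=u_t$. If $u$ solves \eqref{KiPo}, then
\begin{equation}\label{lax}
\dot L=[B,L]\qquad\text{for all }t\in\R .
\end{equation}
Conversely, if \eqref{lax} holds and $v\not\equiv0$, then $u$ solves
\eqref{KiPo}.
\end{theorem}

\subsection{The KiPo hierarchy}

Put $x_j:=D^{2j}x$, $y_j:=D^{2j}y$ and
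\[
\td_j:=\norm{D^ju}^2,\qquad \tb_j:=\norm{D^{j-1}v}^2,\qquad
\tq_j:=\ip{D^{j-1}u}{D^{j-1}v}.
\]
For $k\geq2$, the $k$-th Hamiltonian of the hierarchy is\footnote{In
\cite{BHMPb} it is written in terms of $E_j=\tb_j/A+A\td_j$ and
$F_j=\tb_j/A-A\td_j$. The two expressions agree because
$A^{-1}=1+\td_1$ and $E_iE_j-F_iF_j=2(\tb_i\td_j+\td_i\tb_j)$.}
\begin{equation}\label{Hk}
H_k:=\frac12\Big(\tb_k+A\td_k+\sum_{j=1}^{k-1}
\big(\td_j\tb_{k+1-j}-\tq_{j+1}\tq_{k+1-j}\big)\Big).
\end{equation}

\begin{theorem}[cf.\ {\cite[Theorem 2.3]{BHMPb}}]\label{hier}
Let $k\geq2$ and
\begin{equation}\label{Bk}
B^{(k)}:=\alpha\td_k\,x\wedge y-\frac1{1+\sqrt A}\,x\wedge y_{k-1}
-\sum_{j=1}^{k-1}x_j\wedge y_{k-1-j}.
\end{equation}
If $u,v\in C(I,H^{2k+1})$ solve $\dot u=\nabla_vH_k$,
$\dot v=-\nabla_uH_k$ on an open interval $I$, then
$\dot L=[B^{(k)},L]$ on $I$.
\end{theorem}

In the statement of \cite{BHMPb} the sum in \eqref{Bk} ends at $k-2$.
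This is a misprint, see Remark \ref{misprint}.

\section{Proof of the Lax pair theorem}

Let $S:=\mathrm{Id}-\alpha\ketbra xx$. For $f\in\cL$ we always write
\[
g:=Sf=f-\alpha\ip xf x .
\]

\begin{lemma}\label{forms}
Let $x\in H^2$ and $y\in\cL$. Then $S$ is a bijection of $H^2$, and for
$f\in H^2$
\begin{align}
\norm f^2&=\norm g^2+\ip xg^2,\label{form1}\\
\ip f{Lf}&=\norm{Dg}^2-A^{-1}\ip yg^2 .\label{form2}
\end{align}
\end{lemma}

\begin{proof}
Since $\alpha\norm x^2=1-\sqrt A$, the operator $S$ sends $f=f_\perp+sx$,
with $f_\perp\perp x$, to $g=f_\perp+\sqrt A\,sx$. This gives
bijectivity and, as $A(1+\norm x^2)=1$, also \eqref{form1}. Expanding the
square $\norm{Df-\alpha\ip xf Dx}^2$ produces the first three terms of
\eqref{L}, and $\ip wf=\ip yg$ accounts for the last one.
\end{proof}

We shall use twice that, if the product of two linear functionals
vanishes identically, then one of them is zero.

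\begin{lemma}\label{move}
Let $x(t)$, $f(t)$ be differentiable curves in $H^2$. At any time at
which $\dot f=\alpha(\dot x\wedge x)f$, one has
\begin{equation}\label{transport}
\dot g=-A\ip{\dot x}g\,x .
\end{equation}
\end{lemma}

\begin{proof}
Up to multiples of $x$, both $f$ and $\alpha\ip xf x$ have derivative
$\alpha\ip xf\dot x$. Hence $\dot g=cx$ where, for given $x$ and
$\dot x$, the scalar $c$ is a linear function of the value of $f$, which
is arbitrary in $H^2$. We may assume $x\neq0$. By skew-symmetry
$\ip f{\dot f}=0$, so differentiating \eqref{form1} gives
\[
0=\ip xg\,\big(c+c\norm x^2+\ip{\dot x}g\big).
\]
Both factors are linear in $f$ and the first is not identically zero.
Hence the second vanishes, that is, $c=-A\ip{\dot x}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $x,y\in C^1(\R,H^2)$ and $\dot x=y$. Fix $t_0\in\R$ and
$f_0\in H^2$, and let $f(t):=f_0+(t-t_0)B(t_0)f_0$. At $t_0$ we have
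$\dot f=Bf$, and therefore
\begin{equation}\label{test}
\ddt\ip f{Lf}=\ip f{\dot Lf}+2\ip{Bf}{Lf}=\ip f{(\dot L-[B,L])f}.
\end{equation}
By Lemma \ref{move}, $\dot g=-A\ip yg x$ at $t_0$, so that
\begin{align*}
\frac12\ddt\norm{Dg}^2&=-A\ip yg\ip{D^2x}g,\\
\frac12\ddt\big(A^{-1}\ip yg^2\big)
&=\ip yg\Big(\underbrace{\ip xy\ip yg+A^{-1}\ip y{\dot g}}_{=0}
+A^{-1}\ip{\dot y}g\Big).
\end{align*}
Denote by $r:=u_{tt}+A^2D^2u\in C(\R,H^1)$ the left-hand side of
\eqref{KiPo}. Subtracting the two lines and using \eqref{form2}, we get
\begin{equation}\label{defect}
\ip f{(\dot L-[B,L])f}=-2A^{-1}\ip{Dv}g\ip{Dr}g .
\end{equation}
The symmetric operator $\dot L-[B,L]$ is determined by its quadratic
form, $g$ ranges over the dense subspace $H^2$, and $D$ is injective.
Thus \emph{the Lax equation holds at a given time if and only if $v=0$
or $r=0$ at that time}. In particular \eqref{KiPo} implies \eqref{lax}.

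Conversely, assume \eqref{lax} and suppose that $r(t_1)\neq0$ for some
$t_1$. The set $Z:=\{t:r(t)=r(t_1)\}$ is closed and nonempty. Near any of
its points $r\neq0$, hence $v=0$, hence $u$ and $r$ are constant. So $Z$
is also open. It follows that $Z=\R$ and $v\equiv0$, contrary to the
assumption.
\end{proof}

\begin{remark}\label{sphere}
By \eqref{form1}, $f\mapsto(-\ip xg,g)$ is an isometry into the tangent
space of the unit sphere of $\R\oplus\cL$ at $\sqrt A\,(1,x)$, the
central projection of $(1,x)$. By \eqref{transport} the derivative of
this tangent vector is $-A\ip{\dot x}g(1,x)$, which is normal to the
sphere. So $B$ generates parallel transport.
\end{remark}

\section{Lax pair for the higher flows}

\begin{proof}[Proof of Theorem \ref{hier}]
Set
\[
\Omega:=\sum_{j=1}^{k-1}y_{k-1-j}\wedge x_j,\qquad
z:=A^{-1}y_{k-1}-\td_k\,y,\qquad p:=x_k-A\td_k\,x_1,
\]
so that $\Omega$ is skew-adjoint and $B^{(k)}=\Omega+\alpha\,z\wedge x$.
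Applying $D$ to the Hamilton equations of \eqref{Hk} gives
\begin{align*}
\dot x&=y_{k-1}+\sum_{j=1}^{k-1}\big(\td_j\,y_{k-j}-\tq_{k+1-j}\,x_j\big),\\
\dot y&=-Ap+\sum_{j=1}^{k-1}\big(\tq_{j+1}\,y_{k-j}-\tb_{k+1-j}\,x_j\big).
\end{align*}
The assumed regularity thus ensures that $x\in C^1(I,H^2)$,
$y\in C^1(I,\cL)$, and that $z$ and the range of $\Omega$ lie in $H^2$.
If $j$ is replaced by $j+1$ in the first term of each summand, the two
sums become $\Omega x$ and $\Omega y$. Hence
\begin{equation}\label{rot}
\begin{aligned}
\dot x-\Omega x&=(1+\td_1)\,y_{k-1}-\td_k\,y=z,\\
\dot y-\Omega y&=-Ap+\tq_2\,y_{k-1}-\tq_{k+1}\,y
=A\big(\ip xy z-\ip xz y-p\big).
\end{aligned}
\end{equation}

Fix a time and, as before, take an affine curve $f$ in $H^2$ which at
that time has an arbitrary value and satisfies $\dot f=B^{(k)}f$. Then
\[
(\dot x,\dot f)=(\Omega x,\Omega f)+\big(z,\alpha(z\wedge x)f\big),
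\]
and $\dot g$ is linear in $(\dot x,\dot f)$. The first summand leaves
$\norm x$ and $\ip xf$ stationary, so it contributes $\Omega g$. The
second is covered by Lemma \ref{move}. With the abbreviation
$\bar a:=\ip ag$ for $a\in\cL$, we obtain
\begin{equation}\label{transportk}
\dot g=\Omega g-A\bar z\,x .
\end{equation}
In the derivative of the first term of \eqref{form2} the sum telescopes:
\begin{align*}
\frac12\ddt\norm{Dg}^2
&=\sum_{j=1}^{k-1}\big(\bar x_j\bar y_{k-j}-\bar x_{j+1}\bar y_{k-1-j}\big)
-A\bar z\,\bar x_1\\
&=\bar x_1(\bar y_{k-1}-A\bar z)-\bar x_k\,\bar y=-\bar p\,\bar y .
\end{align*}
As for the second term, \eqref{rot} and \eqref{transportk} give
$\ddt A^{-1}=2\ip xz$ and $\ddt\bar y=-A(\ip xz\bar y+\bar p)$, whence
\[
\frac12\ddt\big(A^{-1}\bar y^2\big)=-\bar p\,\bar y .
\]
Therefore $\ddt\ip f{Lf}=0$. By \eqref{test}, with $B^{(k)}$ in place of
$B$, the symmetric operator $\dot L-[B^{(k)},L]$ vanishes.
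\end{proof}

\begin{remark}\label{misprint}
In \cite{BHMPb}, $2B^{(k)}$ is obtained as the coefficient of
$\kappa^{1-k}$ in the expansion at infinity of the operator
$B_\Delta(\kappa)$ of Lemma 6.2 there. That coefficient agrees with
\eqref{Bk}, including the term $x_{k-1}\wedge y$ which is missing from
the printed statement. The term cannot be dropped. Indeed, let $e_1,e_2$
be orthonormal eigenfunctions of $D^2$ with eigenvalues
$\nu_1\neq\nu_2$. On their span the Hamilton equations are an ODE, so a
smooth solution passes through $(u,v)=(\varepsilon e_1,\varepsilon e_2)$.
At this point
\[
Le_1=A\nu_1e_1,\qquad Le_2=(1-\varepsilon^2/A)\,\nu_2e_2 .
\]
For small $\varepsilon\neq0$ these two eigenvalues differ, so $L$ does
not commute with $x_{k-1}\wedge y$, a nonzero multiple of
$e_1\wedge e_2$.
\end{remark}

\begin{thebibliography}{BHMP26b}

\bibitem[Alb14]{Al}
A.~Albouy.
\newblock On the force fields which are homogeneous of degree $-3$.
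\newblock {\em arXiv:1412.4150}, 2014.

\bibitem[BHMP26a]{BHMPa}
D.~Bambusi, E.~Haus, S.~Marrocco, and M.~Procesi.
\newblock On the integrability of the Kirchhoff-Pohozaev equation on tori
and the classification of its solutions.
\newblock {\em arXiv:2609.01891}, preprint 2026.

\bibitem[BHMP26b]{BHMPb}
D.~Bambusi, E.~Haus, S.~Marrocco, and M.~Procesi.
\newblock Lax pair for the Kirchhoff-Pohozaev equation.
\newblock {\em arXiv:2610.34522}, preprint 2026.

\bibitem[BM26]{BM}
C.~Boiti and R.~Manfrin.
\newblock A Kirchhoff equation with infinite conservation laws.
\newblock {\em Nonlinear Analysis}, 273:114219, 2026.

\bibitem[CKV26]{CKV}
L.~Campos, R.~Killip, and M.~Vi\c{s}an.
\newblock Existence and equicontinuity of solutions to the
Kirchhoff--Pohozaev wave equation.
\newblock {\em arXiv:2608.25047}, preprint 2026.

\bibitem[Mos80]{Mo}
J.~Moser.
\newblock Geometry of quadrics and spectral theory.
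\newblock In {\em The Chern Symposium 1979}, pages 147--188. Springer,
New York, 1980.

\bibitem[Poh85]{P}
S.~I. Poho{\v z}aev.
\newblock A quasilinear hyperbolic Kirchhoff equation.
\newblock {\em Differentsial'nye Uravneniya}, 21(1):101--108, 1985.

\end{thebibliography}
\end{document}
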